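\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{pdfborder={0 0 0}}

\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Qsf}{\mathsf{Q}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\dbf}{\mathbf{d}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\da}{\!\downarrow}
\newcommand{\uh}{{\upharpoonright}}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\srt}{\mathsf{SRT}}
\newcommand{\rrt}{\mathsf{RRT}}
\newcommand{\ads}{\mathsf{ADS}}
\newcommand{\sads}{\mathsf{SADS}}
\newcommand{\cac}{\mathsf{CAC}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\ts}{\mathsf{TS}}
\newcommand{\sts}{\mathsf{STS}}
\newcommand{\fs}{\mathsf{FS}}
\newcommand{\emo}{\mathsf{EM}}
\newcommand{\PA}{\operatorname{PA}}
\newcommand{\DNC}{\operatorname{DNC}}
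\newcommand{\All}{\operatorname{All}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\title[Double jumps of bounding degrees]
{The double jumps of degrees bounding\\ Ramsey-type principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patey proved that no low${}_2$ degree computes solutions to all computable instances of the stable ascending descending sequence principle ($\sads$), or of the stable thin set theorem for pairs ($\sts(2)$). We determine exactly the double jumps of the degrees which do. For every principle between $\sads$ and Ramsey's theorem for pairs, they are the degrees PA over $\zero''$. For every principle between $\sts(2)$ and the free set theorem for pairs, they are the degrees above $\zero''$ which are diagonally non-computable relative to $\zero''$. We prove corresponding characterizations for all exponents, and a dichotomy covering all Ramsey-like theorems with finitely many colors. We also answer a question of Patey by showing that cohesiveness for $\emptyset'$-computable sequences has no universal instance.
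\end{abstract}

\maketitle

\section{Introduction}

Many theorems studied in reverse mathematics can be read as problems, with \emph{instances} and \emph{solutions}. One measure of the strength of such a theorem is the information needed to solve all of its computable instances.

\begin{definition}
A set $X$, or its degree, \emph{bounds} a principle $\Psf$ if $X$ computes a solution to each computable instance of $\Psf$. A computable instance of $\Psf$ is \emph{universal} if all of its solutions bound $\Psf$.
\end{definition}

If $\Psf$ is computably reducible to $\Qsf$, written $\Psf \leq_c \Qsf$, then every degree bounding $\Qsf$ bounds $\Psf$. This is the only property of $\leq_c$ that we use.

Mileti~\cite{mileti} showed that the stable Ramsey theorem for pairs ($\srt^2_2$) is not bounded by a low${}_2$ degree. Patey~\cite[Theorem 4.3]{patey} extended this to the much weaker principles $\sads$ and $\sts(2)$, and deduced that many consequences of $\rt^2_2$ have no universal instance. For longer tuples, he showed that no degree low${}_2$ over $\emptyset^{(n)}$ bounds $\sts(n+2)$~\cite[Theorem 4.10]{patey}. On the other hand, he built a low${}_2$ degree bounding the Erd\H{o}s--Moser theorem ($\emo$). Liu and Patey~\cite{liupatey} later proved that $\emo$ nevertheless has no universal instance. Each of the results on low${}_2$ degrees decides whether the least possible degree belongs to a set of the following kind.

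\begin{definition}
The \emph{$n$th spectrum} of a principle $\Psf$ is
$$
J_n(\Psf) = \{ (\dbf \vee \zero^{(n)})'' : \dbf \mbox{ bounds } \Psf \}.
$$
In particular, $J_0(\Psf)$ is the set of double jumps of the degrees bounding $\Psf$.
\end{definition}

Thus Patey's lower bounds say that $\zero'' \notin J_0(\sads)$ and $\zero^{(n+2)} \notin J_n(\sts(n+2))$. We compute these spectra. Given a degree $\abf$, let $\All(\abf)$ be the set of degrees $\dbf \geq \abf$. Let $\DNC(\abf)$ be the set of degrees $\dbf \geq \abf$ computing a function diagonally non-computable (DNC) relative to $\abf$, and let $\PA(\abf)$ be the set of degrees PA over $\abf$. It is well known that $\PA(\abf) \subsetneq \DNC(\abf) \subsetneq \All(\abf)$. Below, $\sts_k(m)$ is the stable thin set theorem for $m$-tuples and $k$ colors, and $\fs(m)$ is the free set theorem for $m$-tuples.

\begin{theorem}\label{thm:main}
Fix $n \geq 0$ and a principle $\Psf$.
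\begin{itemize}
\item[(i)] If $\sads \leq_c \Psf \leq_c \rt^2_{<\infty}$, then $J_0(\Psf) = \PA(\zero'')$.
\item[(ii)] If $\sts_k(n+2) \leq_c \Psf \leq_c \rt^{n+2}_{<\infty}$ for some finite $k \geq 2$, then $J_0(\Psf) = J_n(\Psf) = \PA(\zero^{(n+2)})$.
\item[(iii)] If $\sts(n+2) \leq_c \Psf \leq_c \fs(n+2)$, then $J_n(\Psf) = \DNC(\zero^{(n+2)})$.
\end{itemize}
\end{theorem}

Clause (i) covers $\ads$, $\cac$, $\rt^2_2$ and their stable versions. Clause (iii) covers the thin set and free set theorems and their stable versions (see~\cite{hs,cghj} for the reductions). In particular, the two halves of Patey's theorem have different optimal forms. By clause (ii), for $n \geq 1$ a degree bounding $\sts_k(n+2)$ with $k$ finite is not low${}_j$ for any $j$.

The closest earlier work is the following. Jockusch and Stephan~\cite{js} characterized the degrees bounding $\coh$ as those whose jump is PA over $\zero'$. There is a DNC variant of their result for sequences of thin set problems on singletons (see~\cite[Section 2]{open}). Our lower bounds use the same idea one jump higher. Wang~\cite{wang} showed that each $\emptyset'$-computable sequence of sets has a cohesive set whose double jump is below any given degree PA over $\zero''$. Patey~\cite[Theorem 2.4]{patey} extended this to the family of all $\Delta^0_2$ sets. The inclusion $\supseteq$ in (i) can be derived from their work. To our knowledge, the inclusions $\subseteq$ are new, as is the construction giving $\supseteq$ in (iii).

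The same methods locate the line between the behavior of $\sads$ and that of $\emo$. The \emph{Ramsey-like theorem} $\rt^m_k(\Wcal)$, introduced in~\cite{ramseylike}, asks for an infinite set on which a given $k$-coloring of $m$-tuples avoids every pattern in $\Wcal$. Patterns and their separability are defined in Section~\ref{sect:patterns}.

\begin{theorem}\label{thm:dichotomy}
Fix $n \geq 0$, a finite $k \geq 2$ and a set $\Wcal$ of non-constant patterns. Let $\Psf$ be $\rt^{n+2}_k(\Wcal)$ or its restriction to stable colorings. If $\Wcal$ contains a separable pattern, then $J_n(\Psf) = \PA(\zero^{(n+2)})$. Otherwise $J_n(\Psf) = \All(\zero^{(n+2)})$.
\end{theorem}

In the last section we show that the natural analogue of Theorem~\ref{thm:main}(i) for the first jump is false. We also answer~\cite[Question 2.5]{patey} negatively, by proving that $\coh[\emptyset']$ has no universal instance. We do not determine the first jumps of the bounding degrees, nor the spectrum $J_0(\ts(m))$ for $m \geq 3$.

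\subsection{Notations}

\emph{Sets and colorings}. We list the elements of a tuple in increasing order, and write $E < F$ if every element of $E$ is below every element of $F$. A \emph{tail} of a set is obtained by deleting a finite initial segment. We write $X \subseteq^* Y$ if $X \setminus Y$ is finite. A coloring $f$ of $m$-tuples is \emph{stable} if $\lim_y f(\sigma, y)$ exists for each $(m-1)$-tuple $\sigma$. The principle $\rt^m_{<\infty}$ is Ramsey's theorem for $m$-tuples and any finite number of colors.

\emph{Computations}. When the oracle of a computation is a finite set $F$, only numbers up to $\max F$ may be queried. A function $d$ is DNC relative to $B$ if $d(e) \neq \Phi^B_e(e)$ for all $e$. We write $D \gg B$ if $D$ is of PA degree over $B$. Such a set computes $B$. Moreover, given finitely many $\Pi^{0,B}_1$ statements of which at least one is true, $D$ can uniformly select a true one~\cite{cjs}.

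\emph{Jump inversion}. By Friedberg's theorem, if $B' \leq_T D$, then $Y' \equiv_T D$ for some $Y \geq_T B$. Applying it twice, if $B'' \leq_T D$, then $X'' \equiv_T D$ for some $X \geq_T B$. See~\cite{dh} for this and the other standard facts that we use.

\section{Degrees bounding $\sads$ and the thin set theorem}

Being an index of a solution to a computable instance is a $\Pi^0_2$ property. The double jump of a bounding degree can therefore find solutions uniformly, together with the color that they omit. All our lower bounds come from this observation.

\begin{definition}
Let $2 \leq k \leq \omega$. A set $H$ is \emph{thin} for $f : [\omega]^m \to k$ if $f([H]^m)$ omits some $i < k$. The principle $\sts_k(m)$ asserts that every stable such coloring has an infinite thin set, and $\sts(m)$ is $\sts_\omega(m)$. The principle $\sads$ asserts that every linear order of type $\omega + \omega^*$ has an infinite ascending or descending sequence.
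\end{definition}

\begin{theorem}\label{thm:lower}
Fix $m \geq 2$ and a set $X$.
\begin{itemize}
\item[(a)] If $X$ bounds $\sts(m)$, then $X''$ computes a function DNC relative to $\emptyset^{(m)}$.
\item[(b)] If $X$ bounds $\sts_k(m)$ for some finite $k \geq 2$, then $X'' \gg \emptyset^{(m)}$.
\item[(c)] If $X$ bounds $\sads$, then $X'' \gg \emptyset''$.
\end{itemize}
\end{theorem}

The proof uses three lemmas. The first one provides the instances.

\begin{lemma}\label{lem:limits}
Fix $m \geq 2$ and $2 \leq k \leq \omega$. There are colorings $f^j_e : [\omega]^j \to k$, for $1 \leq j \leq m$ and $e \in \omega$, such that
\begin{itemize}
\item[(a)] $f^j_e$ is $\emptyset^{(m-j)}$-computable, uniformly in $e$;
\item[(b)] $f^j_e(\sigma) = \lim_y f^{j+1}_e(\sigma, y)$ for all $j < m$ and all $\sigma$;
\item[(c)] if $\Phi_e^{\emptyset^{(m)}}(e) \da = i < k$, then $f^1_e(x) = i$ for almost all $x$.
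\end{itemize}
\end{lemma}
\begin{proof}
Fix a $\emptyset^{(m-1)}$-computable enumeration of $\emptyset^{(m)}$. Run $\Phi_e(e)$ for $x$ steps, using as an oracle the part of $\emptyset^{(m)}$ enumerated by stage $x$. Let $f^1_e(x)$ be the output if there is one and it is below $k$, and $0$ otherwise. Then apply Shoenfield's limit lemma $m-1$ times.
\end{proof}

\begin{lemma}\label{lem:dnck}
If $k$ is finite and $d : \omega \to k$ is DNC relative to $B$, then $d \gg B$.
\end{lemma}
\begin{proof}
The relativization of a theorem of Friedberg (see~\cite{jockusch89}) gives $d \oplus B \gg B$, so it suffices to show that $B \leq_T d$. Given distinct strings $\beta_0, \dots, \beta_{k-1}$ of the same length, we can compute an $e$ such that $\Phi^B_e(e) = i$ whenever $\beta_i \prec B$. Then $\beta_{d(e)} \not\prec B$, and we discard this string. The sets with no discarded initial segment form a $\Pi^{0,d}_1$ class which contains $B$ and has fewer than $k$ members. So $B$ is isolated in this class, and hence is $d$-computable.
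\end{proof}

Given a computable approximation $(B_s)$ of a $\Delta^0_2$ set $B$, put
$$
\alpha_B = \sum_x B(x) 2^{-x-1}, \qquad q_s = \sum_{x < s} B_s(x) 2^{-x-1} + 2^{-s-1}.
$$
The rationals $q_s$ converge to $\alpha_B$. They are pairwise distinct, since the reduced denominator of $q_s$ is $2^{s+1}$. Let $L_B$ be the computable linear order on $\omega$ in which $s$ precedes $t$ iff $q_s < q_t$.

\begin{lemma}\label{lem:order}
If $B$ is finite, then $L_B$ has no infinite ascending sequence. If $B$ is cofinite, then it has no infinite descending sequence. For every $B \in \Delta^0_2$, any set bounding $\sads$ computes an infinite monotone sequence for $L_B$.
\end{lemma}
\begin{proof}
Suppose that $B$ is constant from $N$ on. Consider any $s \geq N$ such that $B_s \uh N = B \uh N$. If $B$ is finite, then $q_s \geq \alpha_B + 2^{-s-1}$. If $B$ is cofinite, then $q_s \leq \alpha_B - 2^{-s-1}$. Along an infinite ascending (resp.\ descending) sequence, all the $q_s$ are below (resp.\ above) $\alpha_B$. This proves the first two assertions.

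If $q_s \neq \alpha_B$, then $s$ has finitely many predecessors or finitely many successors in $L_B$. If $q_s = \alpha_B$, then $\alpha_B$ is dyadic, so $B$ is finite or cofinite, and the same conclusion follows from the previous paragraph. Hence $L_B$ has type $\omega + \omega^*$, or else type $\omega + j$ or $j + \omega^*$ for a finite $j$. In the last two cases it has a computable infinite monotone sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $X$ bounds $\sts_k(m)$, where $2 \leq k \leq \omega$. The coloring $f^m_e$ of Lemma~\ref{lem:limits} is computable and stable. Given $e$, search for an index $a$ and a color $i < k$ such that $\Phi^X_a$ is the characteristic function of an infinite set $H$ with $i \notin f^m_e([H]^m)$. Such a pair exists and the condition is $\Pi^{0,X}_2$, so $X''$ finds one. Let $d(e) = i$. Taking limits along $H$, we get $i \notin f^1_e(H)$, so $d(e) \neq \Phi_e^{\emptyset^{(m)}}(e)$. This proves (a), and (b) follows by Lemma~\ref{lem:dnck}.

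For (c), take $m = k = 2$ and let $B_e = \{x : f^1_e(x) = 1\}$, with the approximation given by $f^2_e$. By Lemma~\ref{lem:order}, $X''$ finds an $X$-index of an infinite monotone sequence for $L_{B_e}$, together with its direction. If the sequence is ascending, then $B_e$ is infinite, and we let $d(e) = 0$. If it is descending, then $B_e$ is coinfinite, and we let $d(e) = 1$. In both cases $d(e) \neq \Phi^{\emptyset''}_e(e)$, so $X'' \gg \emptyset''$.
\end{proof}

\section{Jump inversion along large sets}\label{sect:large}

All our upper bounds come from a single construction. It combines the first jump control of Cholak, Jockusch and Slaman~\cite{cjs} with a variant of the largeness notions of Monin and Patey~\cite{pigeons,partition}. Its purpose is to confine the use of a PA or DNC oracle to the choice of a decreasing sequence of large sets.

Fix a Scott ideal $\Mcal = \{X_0, X_1, \dots\}$ such that $C = \bigoplus_i X_i$ is low (see~\cite{cjs}). Thus $\Mcal$ is a Turing ideal, and it meets every non-empty $\Pi^{0,X}_1$ subclass of $2^\omega$ with $X \in \Mcal$. Fix also $P \gg \emptyset'$ with $P' \equiv_T \emptyset''$. The set $P$ decides $\Pi^{0,C}_1$ statements, and it can select an infinite part in a $C$-computable finite partition of an infinite set.

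Let $Z_0 = \omega$. Let $Z_{m+1}$ be whichever of the sets $(Z_m \cap X_m) \setminus [0,m]$ and $(Z_m \setminus X_m) \setminus [0,m]$ is selected by $P$ as infinite. Then $Z_m \in \Mcal$, $\min Z_m \geq m$, and $P$ computes a $C$-index of $Z_m$ from $m$. The class
$$
\Ucal = \{X \in \Mcal : (\exists m)\, Z_m \subseteq X\}
$$
is a non-principal ultrafilter on $\Mcal$. Given a $C$-index of $X \in \Mcal$, the set $P$ decides whether $X \in \Ucal$, by searching for an $m$ such that $Z_m \subseteq X$ or $Z_m \cap X = \emptyset$.

\begin{definition}[Large set]
A \emph{test} is a family $V$ of non-empty finite sets which is c.e.\ in some member of $\Mcal$. A set \emph{meets} $V$ if it has a subset in $V$. The test $V$ is \emph{essential} if every $Z_m$ meets it. An arbitrary set $A \subseteq \omega$ is \emph{large} if it meets every essential test.
\end{definition}

Fix a uniformly $C$-c.e.\ list $V_0, V_1, \dots$ of all the tests.

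\begin{lemma}\label{lem:large}\
\begin{itemize}
\item[(a)] The set $\omega$ is large, and every large set is infinite.
\item[(b)] If $A$ is large and $Z \in \Ucal$, then $A \cap Z$ is large.
\item[(c)] If a finite union of sets is large, then one of them is large.
\item[(d)] Largeness of a $P$-computable set is a $\Pi^{0,P}_2$ property of its index.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), note that $\{\{x\} : x > b\}$ is an essential test for each $b$. For (b), note that if $V$ is essential, then so is $\{\tau \in V : \tau \subseteq Z\}$. For (d), $A$ is large iff for each $t$, either $A$ meets $V_t$ or some $Z_m$ does not meet $V_t$. Both alternatives are $\Sigma^{0,P}_1$.

For (c), it suffices to consider two sets $A_0$ and $A_1$. Suppose that for each $i < 2$, the set $A_i$ does not meet the essential test $V^i$. Let $V$ be the test consisting of the non-empty finite sets $E$ such that in every partition $E = E_0 \cup E_1$, some $E_i$ meets $V^i$. Then $A_0 \cup A_1$ does not meet $V$, so it remains to show that $V$ is essential.

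Suppose that $Z_m$ does not meet $V$. By compactness, there is a partition $Z_m = Y_0 \cup Y_1$ in which no $Y_i$ meets $V^i$. These partitions form a $\Pi^0_1$ class relative to a member of $\Mcal$, so one of them lies in $\Mcal$. One of its parts $Y_i$ is in $\Ucal$, contradicting the fact that $V^i$ is essential.
\end{proof}

\begin{definition}[Separable set]
Let $f$ be a coloring of pairs. A non-empty finite set is \emph{$f$-separable} if it is a singleton, or if it is a union of two $f$-separable sets $F_0 < F_1$ such that $f$ is constant on $F_0 \times F_1$. An infinite set is $f$-separable if all of its non-empty finite subsets are.
\end{definition}

By induction, every non-empty subset of an $f$-separable set is $f$-separable.

Let $g_e : [\omega]^2 \to k_e$ be a uniformly $C$-computable list of colorings in $\Mcal$ which contains every computable finite coloring of pairs, with $k_e$ finite and computable from $e$. For example, for $e = \langle i, k \rangle$, let $g_e(x,y)$ be the least $j \leq k$ with $\langle x,y,j \rangle \in X_i$, or $0$ if there is none. Let $\tilde g_e(x)$ be the unique $j$ such that $\{y > x : g_e(x,y) = j\} \in \Ucal$. The functions $\tilde g_e$ are uniformly $P$-computable.

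\begin{theorem}\label{thm:inversion}
Let $A_0 \supseteq A_1 \supseteq \dots$ be large $P$-computable sets. Let $D \geq_T \emptyset''$ compute a sequence of $P$-indices for them. There is an infinite set $G$ with $G'' \leq_T D$ such that for every $e$, $G \subseteq^* A_e \cap Z_e$ and some tail of $G$ is $g_e$-separable.
\end{theorem}
\begin{proof}
Since $P' \leq_T D$, there is a $Y \geq_T P$ with $Y' \equiv_T D$. We will ensure that $G' \leq_T Y$. By the limit lemma, there is a $Y$-computable function $a$ such that $\lim_t a(e,t)$ is a $P$-index of $A_e$. Let $A_{e,t} = \{x : \Phi^P_{a(e,t)}(x) \da = 1\}$.

We $Y$-compute finite sets $F_s$ and numbers $m_s \geq s$ such that $F_s < Z_{m_s}$, starting from $F_0 = \emptyset$ and $m_0 = 0$. At stage $s$, let $V$ be the test consisting of the finite sets $\tau \subseteq Z_{m_s}$ which are $g_e$-separable for all $e \leq s$ and satisfy $\Phi_s^{F_s \cup \tau}(s) \da$. Search simultaneously for
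\begin{itemize}
\item[1.] an $m$ such that $Z_m$ does not meet $V$;
\item[2.] a $t \geq s$ and a $\tau \in V$ such that for all $e \leq s$, $\tau \subseteq A_{e,t}$ and $\tilde g_e$ is constant on $\tau$.
\end{itemize}
The search halts. Indeed, if there is no $m$ as in Case 1, then $V$ is essential. By Lemma~\ref{lem:large}(c), $A_s$ has a large subset on which $\tilde g_0, \dots, \tilde g_s$ are all constant. This subset contains some $\tau \in V$, and Case 2 holds for $\tau$ and any sufficiently large $t$.

In Case 1, let $F_{s+1} = F_s$ and $m_{s+1} = \max(m, m_s) + 1$. In Case 2, let $F_{s+1} = F_s \cup \tau$. Use $P$ to find $m_{s+1} > \max(m_s, \max \tau)$ such that $g_e(x,y) = \tilde g_e(x)$ for all $e \leq s$, $x \in \tau$ and $y \in Z_{m_{s+1}}$. This ends the construction. Let $G = \bigcup_s F_s$.

\emph{The set $G$ is infinite.} Otherwise, Case 1 holds at almost every stage. By padding, there are arbitrarily large $s$ such that $\Phi_s(s)$ simply searches for an element of its oracle above the finite set $G$. At such a stage, $V$ contains every singleton from a tail of $Z_{m_s}$, so Case 1 cannot hold.

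\emph{Inclusions and separability.} We have $G \setminus F_e \subseteq Z_{m_e} \subseteq Z_e$. For all large $s$, we have $A_{e,t} = A_e$ for every $t \geq s$, so $G \subseteq^* A_e$. Now let $\tau_1 < \dots < \tau_r$ be sets added at stages $\geq e$. Each of them is $g_e$-separable, and $g_e$ is constant on $\tau_1 \times (\tau_2 \cup \dots \cup \tau_r)$. By induction on $r$, their union is $g_e$-separable. Hence so is $G \setminus F_e$.

\emph{The jump.} If Case 2 holds at stage $s$, then $s \in G'$. Suppose that Case 1 holds with witness $m$. Every non-empty finite initial segment $\tau$ of $G \setminus F_s$ is contained in $Z_m \cap Z_{m_s}$ and is $g_e$-separable for all $e \leq s$. As $\tau \notin V$, the computation $\Phi_s^{F_s \cup \tau}(s)$ diverges. So $s \notin G'$. Therefore $G' \leq_T Y$ and $G'' \leq_T D$.
\end{proof}

\section{Degrees bounding Ramsey's theorem and the free set theorem}

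We now show that the lower bounds of Theorem~\ref{thm:lower} are attained. It is convenient to treat the free set theorem in terms of partial maps.

\begin{definition}[Free set]
An \emph{$m$-ary set mapping} $h$ assigns to each $\sigma \in [\omega]^m$ a set $h(\sigma) \subseteq \omega \setminus \sigma$ with at most one element. It is $B$-computable if the relation $z \in h(\sigma)$ is. A set $S$ is \emph{$h$-free} if $h(\sigma) \cap S = \emptyset$ for all $\sigma \in [S]^m$. The principle $\fs(m)$ asserts that for every $f : [\omega]^m \to \omega$, the set mapping $\sigma \mapsto \{f(\sigma)\} \setminus \sigma$ has an infinite free set.
\end{definition}

\begin{theorem}\label{thm:upper}
Fix $n \geq 0$ and a set $D \geq_T \emptyset^{(n+2)}$.
\begin{itemize}
\item[(a)] If $D \gg \emptyset^{(n+2)}$, then some $X \geq_T \emptyset^{(n)}$ with $X'' \equiv_T D$ bounds $\rt^{n+2}_{<\infty}$.
\item[(b)] If $D$ computes a function DNC relative to $\emptyset^{(n+2)}$, then some $X \geq_T \emptyset^{(n)}$ with $X'' \equiv_T D$ bounds $\fs(n+2)$.
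\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of the three classes $\PA(\abf)$, $\DNC(\abf)$ and $\All(\abf)$ is closed upward. So the inclusions $\subseteq$ follow from Theorem~\ref{thm:lower}, together with the inequality $(X \oplus \emptyset^{(n)})'' \geq_T X'' \oplus \emptyset^{(n+2)}$. The inclusions $\supseteq$ follow from Theorem~\ref{thm:upper}.
\end{proof}

We first treat pairs, keeping the notation of Section~\ref{sect:large}.

\begin{lemma}\label{lem:rt}
If $D \gg \emptyset''$, then some $G$ with $G'' \leq_T D$ bounds $\rt^2_{<\infty}$.
\end{lemma}
\begin{proof}
Let $A_0 = \omega$, and suppose that $A_e$ is large. By Lemma~\ref{lem:large}(c), one of the sets $\{x \in A_e : \tilde g_e(x) = j\}$ with $j < k_e$ is large. By Lemma~\ref{lem:large}(d), largeness of each of them is uniformly $\Pi^0_1$ in $P' \equiv_T \emptyset''$. So $D$ selects a color $j_e$ whose set is large, and we let $A_{e+1}$ be this set.

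Let $G$ be given by Theorem~\ref{thm:inversion}, and suppose that $g_e$ is computable. For each $x$ in the tail of $G$ contained in $A_{e+1}$, we have $g_e(x,y) = j_e$ for almost all $y \in G$, because $G \subseteq^* Z_m$ for all $m$. So $G$ computes an infinite $g_e$-homogeneous set by a greedy search.
\end{proof}

A DNC function does not in general select among finitely many options. It can select among infinitely many options of which at most one is wrong. The following key lemma puts the choice of a large free set into this form.

\begin{lemma}\label{lem:split}
Let $A$ be a large $P$-computable set and $h$ a $P$-computable unary set mapping. From their indices, one can compute $P$-indices of $h$-free sets $R_0, R_1, \dots \subseteq A$ and a number $i$ such that $R_c$ is large whenever $c \neq \Phi_i^{\emptyset''}(i)$.
\end{lemma}
\begin{proof}
We $P$-computably enumerate pairwise disjoint $h$-free sets $R_c$, initially empty. Each $c$ has a counter $t_c$, initially $0$. We also keep a finite queue of numbers, initially $(0,1)$.

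At step $s$, let $c_0$ and $c_1$ be the first two entries of the queue. Let $b \geq s$ be above all the numbers enumerated so far. Search for a $c \in \{c_0, c_1\}$ together with either
\begin{itemize}
\item[1.] an $m$ such that $Z_m$ does not meet $V_{t_c}$, or
\item[2.] a $\tau \in V_{t_c}$ such that $\tau \subseteq A \setminus [0,b]$ and $R_c \cup \tau$ is $h$-free.
\end{itemize}
We then say that $c$ \emph{acts}. In Case 2, add $\tau$ to $R_c$. In both cases, increase $t_c$ by one, move $c$ to the end of the queue, and append the least number not yet in the queue.

\emph{Every search halts.} Consider the elements $x > b$ of $A$ which do not belong to $h(z)$ for any $z \in R_{c_0} \cup R_{c_1}$. They form a large set, by Lemma~\ref{lem:large}(b). For each such $x$, the set $h(x)$ misses one of the disjoint sets $R_{c_0}$ and $R_{c_1}$. So by Lemma~\ref{lem:large}(c), there is a $c \in \{c_0, c_1\}$ such that
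$$
A^* = \{x \in A \setminus [0,b] : R_c \cup \{x\} \mbox{ is $h$-free}\}
$$
contains a large set, and hence is large.

Now consider the graph joining each $x$ to the element of $h(x)$, if there is one. A finite subgraph has at most as many edges as vertices, so it has a vertex of degree at most $2$. By induction and compactness, the graph is $3$-colorable. Thus $\omega$ is a union of three $h$-free sets, and $A^*$ has a large $h$-free subset. If Case 1 fails for $c$, then $V_{t_c}$ is essential, so this subset contains some $\tau \in V_{t_c}$. Since freeness for $h$ is a condition on pairs, $R_c \cup \tau$ is $h$-free, and Case 2 holds.

\emph{Verification.} Only numbers above $s$ are enumerated at step $s$, so the sets $R_c$ are uniformly $P$-computable. If $c$ acts infinitely often, then $R_c$ meets every essential test, so it is large. If $c$ acts finitely often, then it eventually occupies one of the first two places of the queue forever. This cannot happen for two numbers, since one of the first two entries acts at each step. So at most one $c$ acts finitely often.

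Acting finitely often is a $\Sigma^{0,P}_2$ property, hence it is uniformly c.e.\ in $\emptyset''$. Let $i$ be such that $\Phi_i^{\emptyset''}$, on any input, searches for a number which acts finitely often and outputs it.
\end{proof}

\begin{lemma}\label{lem:fs}
Suppose that $D \geq_T \emptyset''$ computes a function $d$ DNC relative to $\emptyset''$. Then some $G$ with $G'' \leq_T D$ computes an infinite free set for every computable binary set mapping.
\end{lemma}
\begin{proof}
For $x < y$, let $h_e(x,y)$ consist of the least $z \notin \{x,y\}$ with $\langle x,y,z \rangle \in X_e$, if there is one. These set mappings lie in $\Mcal$, are uniformly $C$-computable, and include all the computable ones. Let
$$
\tilde h_e(x) = \{ z : \{y > x : z \in h_e(x,y)\} \in \Ucal \}.
$$
The $\tilde h_e$ are unary set mappings, and they are uniformly $P$-computable.

Let $A_0 = \omega$. Given a large set $A_e$, apply Lemma~\ref{lem:split} to $A_e$ and $\tilde h_e$, and let $A_{e+1} = R_{d(i)}$. This is a large $\tilde h_e$-free subset of $A_e$, and $D$ computes its index. Let $G$ be given by Theorem~\ref{thm:inversion}.

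Suppose that $h_e$ is computable, and let $G^*$ be a tail of $G$ contained in $A_{e+1}$. Consider a finite $h_e$-free set $F \subseteq G^*$. For $x, z \in F$ we have $z \notin \tilde h_e(x)$, so $z \notin h_e(x,y)$ for almost all $y \in G$. Moreover, only finitely many $y$ belong to $h_e(\sigma)$ for some $\sigma \in [F]^2$. Hence $F \cup \{y\}$ is $h_e$-free for almost all $y \in G^*$. As freeness of a finite set is decidable, $G$ computes an infinite $h_e$-free set.
\end{proof}

Longer tuples are reduced to pairs by the classical method of prehomogeneous sets~\cite{jockusch72,cjs}.

\begin{lemma}\label{lem:prehom}
For each $n$, there is a set $Q \geq_T \emptyset^{(n)}$ with $Q' \equiv_T \emptyset^{(n+1)}$ such that the following hold.
\begin{itemize}
\item[(a)] For every computable $f : [\omega]^{n+2} \to k$ with $k$ finite, $Q$ computes an infinite set $H$ and a coloring $g : [H]^2 \to k$ such that $f(x_1, \dots, x_{n+2}) = g(x_1, x_2)$ on $[H]^{n+2}$.
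\item[(b)] For every computable $(n+2)$-ary set mapping $h$, $Q$ computes an infinite set $H$ and a binary set mapping on $H$ whose free sets are all $h$-free.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Q_0 = \emptyset$, and let $Q_{j+1} \gg Q_j'$ be low over $Q_j'$. By induction, $Q_j \geq_T \emptyset^{(j)}$ and $Q_j' \equiv_T \emptyset^{(j+1)}$. We take $Q = Q_n$. It suffices to show that $Q_{j+1}$ can lower the exponent of a $Q_j$-computable instance from $m+1$ to $m$. Between two such steps, we identify $H$ with $\omega$ through its increasing enumeration.

We $Q_{j+1}$-compute $H = \{x_0 < x_1 < \dots\}$ together with a decreasing sequence of infinite $Q_j$-computable reservoirs. Each new element is the least element of the current reservoir. Suppose that $E = \{x_0, \dots, x_s\}$ has been chosen, and remove $[0,x_s]$ from the reservoir.

In case (a), split the reservoir according to the values $f(\sigma, y)$ for $\sigma \in [E]^m$, and let $Q_{j+1}$ select an infinite part. In the end, for $\sigma \in [H]^m$, the value $f(\sigma,y)$ is the same for all $y \in H$ above $\sigma$. This value is the new color of $\sigma$.

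In case (b), first remove from the reservoir the finitely many elements of the sets $h(\rho)$ for $\rho \in [E]^{m+1}$. Then split it according to the truth values of $z \in h(\sigma,y)$ for $\sigma \in [E]^m$ and $z \in E$, and select an infinite part. For $\sigma \in [H]^m$, let $h^-(\sigma)$ be the set of $z \in H$ such that $z \in h(\sigma,y)$ for some, equivalently for all, $y \in H$ above $\sigma \cup \{z\}$. This is a $Q_{j+1}$-computable set mapping on $H$. If $\sigma \cup \{y,z\} \subseteq H$, $\sigma < \{y\}$ and $z \in h(\sigma,y)$, then $z < y$ by construction, so $z \in h^-(\sigma)$. Thus every $h^-$-free subset of $H$ is $h$-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $Q$ be given by Lemma~\ref{lem:prehom}, so that $Q'' \equiv_T \emptyset^{(n+2)}$. Section~\ref{sect:large} and Lemmas~\ref{lem:rt}, \ref{lem:split} and~\ref{lem:fs} relativize to $Q$. For this, take $Q \in \Mcal$, $C' \equiv_T Q'$ and $P \gg Q'$ with $P' \equiv_T Q''$, and control the jump of $G \oplus Q$ in Theorem~\ref{thm:inversion}.

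We obtain a set $G$ with $(G \oplus Q)'' \leq_T D$ such that $G \oplus Q$ computes an infinite homogeneous set for every $Q$-computable finite coloring of pairs in case (a), and an infinite free set for every $Q$-computable binary set mapping in case (b). By Lemma~\ref{lem:prehom}, $G \oplus Q$ bounds $\rt^{n+2}_{<\infty}$ or $\fs(n+2)$, respectively. Finally, by jump inversion, there is an $X \geq_T G \oplus Q$ with $X'' \equiv_T D$.
\end{proof}

For the thin set theorem with $\omega$ colors and $n \geq 1$, our bounding degrees lie above $\zero^{(n)}$. Theorem~\ref{thm:lower}(a) gives a necessary condition on all bounding degrees, but the following remains open.

\begin{question}
What is $J_0(\ts(m))$ for $m \geq 3$?
\end{question}

\section{Degrees bounding Ramsey-like theorems}\label{sect:patterns}

Mimouni and Patey~\cite{mimouni} characterized the $2$-colored patterns on pairs whose avoidance preserves hyperimmunities. Le Hou\'erou and Patey~\cite{separable} identified the remaining patterns as the separable permutations, and showed that these are exactly the patterns whose avoidance implies $\rt^2_2$ over $\omega$-models. We extend their notion of separability to any exponent and any number of colors.

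\begin{definition}[Pattern]
Fix $m \geq 2$ and a finite $k$. A \emph{pattern} of size $\ell \geq 1$ is a function $p : [\ell]^m \to k$. Given $f : [\omega]^m \to k$, a set $\{x_0 < \dots < x_{\ell-1}\}$ \emph{realizes} $p$ if $f(x_{i_1}, \dots, x_{i_m}) = p(i_1, \dots, i_m)$ for all $i_1 < \dots < i_m < \ell$. A set \emph{avoids} $p$ if none of its subsets realizes $p$. The principle $\rt^m_k(\Wcal)$ asserts that every $f : [\omega]^m \to k$ has an infinite set avoiding all patterns in $\Wcal$.

The pattern $p$ is \emph{separable} if there is a $q : [\ell]^2 \to k$ such that $\{0, \dots, \ell-1\}$ is $q$-separable and $p(i_1, \dots, i_m) = q(i_1,i_2)$ for all $i_1 < \dots < i_m < \ell$.
\end{definition}

We count the empty function as constant. Given patterns $q_0$ and $q_1$ on pairs, let $q_0 \oplus_i q_1$ be the pattern consisting of a copy of $q_0$ followed by a copy of $q_1$, with color $i$ on all pairs between the two copies.

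\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose first that $\Wcal$ has no separable pattern. Let $Q$ be given by Lemma~\ref{lem:prehom}. Apply Theorem~\ref{thm:inversion} relative to $Q$, with $A_e = \omega$ for all $e$ and $D = Q''$. Then $(G \oplus Q)'' \equiv_T \emptyset^{(n+2)}$, and for each $Q$-computable finite coloring $g$ of pairs, some tail of $G$ is $g$-separable. By Lemma~\ref{lem:prehom}(a), for each computable $f : [\omega]^{n+2} \to k$, the set $G \oplus Q$ computes an infinite set in which only separable patterns are realized. So $G \oplus Q$ bounds $\Psf$, and jump inversion gives $J_n(\Psf) = \All(\zero^{(n+2)})$.

Suppose now that some $p \in \Wcal$ is separable, as witnessed by $q$. Homogeneous sets are solutions to $\Psf$, so $\PA(\zero^{(n+2)}) \subseteq J_n(\Psf)$ by Theorem~\ref{thm:upper}(a). Conversely, let $X$ bound $\Psf$ and put $B = X \oplus \emptyset^{(n)}$. Consider the colorings $f^j_e$ of Lemma~\ref{lem:limits} for $m = n+2$.

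For each $e$, the set $X$ computes an infinite set $H$ avoiding $p$ for the stable coloring $f^{n+2}_e$. The colorings $f^j_e$ with $j \geq 2$ are $B$-computable. So $B$ computes an infinite $H^* \subseteq H$, by choosing each new element $y$ so that $f^{j+1}_e(\sigma,y) = f^j_e(\sigma)$ for all $2 \leq j \leq n+1$ and all $j$-tuples $\sigma$ of earlier elements. On $H^*$ we have $f^{n+2}_e(x_1, \dots, x_{n+2}) = f^2_e(x_1,x_2)$. Hence $H^*$ avoids $q$ for $f^2_e$.

From now on, patterns refer to $f^2_e$. Take a separable pattern of least size which is avoided by some tail of $H^*$. Its size is at least $2$, so it has the form $q_0 \oplus_i q_1$ with $q_0$ and $q_1$ separable. By minimality, no tail of $H^*$ avoids $q_0$ or $q_1$. Therefore there exist an infinite $B$-computable set $S$, patterns $q_0$, $q_1$ and a color $i < k$ such that
\begin{center}
$S$ avoids $q_0 \oplus_i q_1$, and no tail of $S$ avoids $q_0$ or $q_1$.
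\end{center}
This condition is $\Pi^{0,B}_2$ in an index of $S$. So $B''$ finds such data uniformly in $e$, and we let $d(e) = i$.

Suppose that $f^1_e(x) = i$ for almost all $x$. Choose $F_0 \subseteq S$ realizing $q_0$ on which $f^1_e$ has constant value $i$. Then choose $F_1 \subseteq S$ realizing $q_1$, so far above $F_0$ that $f^2_e$ has constant value $i$ on $F_0 \times F_1$. The set $F_0 \cup F_1$ realizes $q_0 \oplus_i q_1$, a contradiction. So $d$ is a $k$-valued function DNC relative to $\emptyset^{(n+2)}$, and $B'' \gg \emptyset^{(n+2)}$ by Lemma~\ref{lem:dnck}.
\end{proof}

The two non-transitive patterns of size $3$ are not separable. Theorem~\ref{thm:dichotomy} therefore contains Patey's low${}_2$ bound for $\emo$ as a special case.

\section{Degrees bounding $\sads$ below the double jump}

\subsection{The first jump}

In view of Theorem~\ref{thm:main}(i), one may expect every $Y \geq_T \emptyset'$ with $Y' \gg \emptyset''$ to have the degree of the jump of a set bounding $\sads$. There is a further obstruction.

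\begin{theorem}\label{thm:first}
If $X$ bounds $\sads$, then $X' \gg \emptyset'$ or $X'' \geq_T \emptyset'''$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:order}, for each $\Delta^0_2$ set $B$, the real $\alpha_B$ is the supremum or the infimum of an $X$-c.e.\ set of rationals in $[0,1]$. From an index of such a set, $X'$ uniformly computes binary expansions of its supremum and of its infimum. If $B$ is infinite and coinfinite, then it is the only binary expansion of $\alpha_B$. Adding the finite and cofinite sets, we get a uniformly $X'$-computable list of sets containing every $\Delta^0_2$ set.

Jockusch~\cite{uniform} proved that if a uniformly $Y$-computable list of sets contains every computable set, then $Y \gg \emptyset$ or $Y' \geq_T \emptyset''$. We conclude by relativizing his theorem to $\emptyset'$.
\end{proof}

Take $D \gg \emptyset''$ low over $\emptyset''$. Friedberg's construction gives a set $K$ which is $1$-generic relative to $\emptyset'$ and such that $Y = K \oplus \emptyset'$ satisfies $Y' \equiv_T D$. By genericity, $Y$ is not PA over $\emptyset'$, and by the choice of $D$, $Y'$ does not compute $\emptyset'''$. So no set bounding $\sads$ has a jump of the same degree as $Y$.

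\begin{question}
Which degrees are jumps of degrees bounding $\sads$?
\end{question}

\subsection{Generic sets and cohesiveness}

An infinite set $G$ is \emph{cohesive} for a sequence of sets $\vec R$ if for each $i$, $G \subseteq^* R_i$ or $G \subseteq^* \overline{R_i}$. The computable instances of $\coh[\emptyset']$ are the computable approximations of uniformly $\emptyset'$-computable sequences, and the solutions are the cohesive sets. For a suitable instance, every solution $G$ satisfies $G'' \gg \emptyset''$, by the relativized theorem of Jockusch and Stephan~\cite{js}. Double jumps alone therefore do not show that $\coh[\emptyset']$ lacks a universal instance. We use genericity instead.

\begin{lemma}\label{lem:generic}
If some $\Delta^0_2$ set $B$ is $1$-generic relative to $X$, then $X$ bounds neither $\sads$ nor $\sts(2)$.
\end{lemma}
\begin{proof}
The set $B$ is infinite and coinfinite. Suppose that $X$ computes an infinite ascending sequence for $L_B$. Then the set of strings $\beta$ such that $0.\beta + 2^{-|\beta|} < \alpha_B$ is $X$-c.e. It contains no initial segment of $B$, but it contains $(B \uh x)00$ for every $x \in B$. This contradicts genericity. Descending sequences are symmetric. By Lemma~\ref{lem:order}, $X$ does not bound $\sads$.

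Let $c(x)$ be the number of consecutive ones in $B$ starting at position $x$. By the limit lemma, $c$ is the limit of a computable stable coloring of pairs. Let $H$ be infinite and $X$-computable, and fix $i$. The strings in which some position in $H$ starts a block $1^i0$ form a dense $X$-computable set, so $i \in c(H)$. Hence $H$ is not thin for this coloring.
\end{proof}

\begin{corollary}
The only $\Delta^0_2$ degree bounding $\sads$ is $\zero'$.
\end{corollary}
\begin{proof}
Every computable instance of $\sads$ has a $\Delta^0_2$ solution. Conversely, every non-computable c.e.\ set computes a $1$-generic set. Relativizing this to $X <_T \emptyset'$, we see that $\emptyset'$ computes a set $1$-generic relative to $X$. Apply Lemma~\ref{lem:generic}.
\end{proof}

\begin{theorem}\label{thm:coh}
Every uniformly $\emptyset'$-computable sequence $\vec R$ has a cohesive set $G$ such that some $\Delta^0_2$ set is $1$-generic relative to $G$.
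\end{theorem}

\begin{corollary}
$\coh[\emptyset']$ has no universal instance.
\end{corollary}
\begin{proof}
A degree bounding $\coh[\emptyset']$ computes an infinite subset of each $\Delta^0_2$ set or of its complement. So it bounds $\srt^2_2$, and hence $\sads$. By Theorem~\ref{thm:coh} and Lemma~\ref{lem:generic}, every computable instance of $\coh[\emptyset']$ has a solution which does not bound $\sads$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
We use $\Mcal$, $C$, $\Ucal$ and the sets $Z_m$ of Section~\ref{sect:large}. For $\rho \in 2^{<\omega}$, let $R_\rho$ be the set of $x$ such that $R_i(x) = \rho(i)$ for all $i < |\rho|$. Let $S_e^F$ be the $e$th set of strings c.e.\ in the oracle $F$. Say that a pair $(F,Z)$, with $F$ finite, \emph{blocks $e$ at $\beta$} if there is no non-empty finite $\tau \subseteq Z$ above $F$ such that $S_e^{F \cup \tau}$ contains an extension of $\beta$.

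\emph{Construction of the generic set.} A \emph{task} consists of numbers $i$ and $k$ and a family $(F_\rho, e_\rho : \rho \in 2^k)$ of finite sets and indices. We $\emptyset'$-compute $B$ by finite extensions, treating one task at each stage. Let $\beta$ be the current string. Ask whether there is a partition $(Y_\rho : \rho \in 2^k)$ of $X_i$ such that $(F_\rho, Y_\rho)$ blocks $e_\rho$ at $\beta$ for every $\rho$. These partitions form a $\Pi^{0,X_i}_1$ class, so $\emptyset' \equiv_T C'$ can answer.

If the answer is yes, extend $\beta$ to $\beta 0$. If it is no, then in particular the partition $(X_i \cap R_\rho : \rho \in 2^k)$ fails. So $\emptyset'$ finds a $\rho$, a non-empty finite $\tau \subseteq X_i \cap R_\rho$ above $F_\rho$, and a string $\gamma \succeq \beta$ in $S_{e_\rho}^{F_\rho \cup \tau}$. Extend $\beta$ to $\gamma 0$.

\emph{Good strings.} Call $\rho$ \emph{good} if for every finite set $F$ and all $e$ and $m$, one of the following holds:
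\begin{itemize}
\item[1.] for some non-empty finite $\tau \subseteq Z_m \cap R_\rho$ above $F$, the set $S_e^{F \cup \tau}$ contains an initial segment of $B$;
\item[2.] for some $m'$, the pair $(F, Z_{m'})$ blocks $e$ at an initial segment of $B$.
\end{itemize}
Initial segments of good strings are good. We claim that there is a good string of each length $k$. Otherwise, choose a counterexample $(F_\rho, e_\rho, m_\rho)$ for each $\rho \in 2^k$. Choose $i$ such that $X_i = Z_m$, where $m = \max_\rho m_\rho$, and consider the corresponding task. If its answer was no, then alternative 1 holds for one of the counterexamples. If its answer was yes, then a witnessing partition can be found in $\Mcal$. One of its parts $Y_\rho$ is in $\Ucal$, so alternative 2 holds for $\rho$. Both cases are contradictory. By K\"onig's lemma, there is an $r \in 2^\omega$ all of whose initial segments are good.

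\emph{Construction of the cohesive set.} Start with $F_0 = \emptyset$ and $m_0 = 0$. At stage $e$, apply the goodness of $r \uh e$ to $(F_e, e, m_e)$. Under alternative 1, let $F_{e+1} = F_e \cup \tau$ and $m_{e+1} = m_e$. Otherwise, let $F_{e+1} = F_e$ and $m_{e+1} = \max(m_e, m')$. Let $G = \bigcup_e F_e$.

For each $b$, there are infinitely many $e$ such that $S_e^F$ contains every string as soon as $F$ has an element above $b$, and is empty otherwise. Alternative 2 fails for such an $e$, so $G$ is infinite. We have $G \setminus F_e \subseteq R_{r \uh e} \cap Z_{m_e}$ for all $e$. In particular, $G$ is cohesive for $\vec R$. Finally, if alternative 1 is used at stage $e$, then $S_e^G$ contains an initial segment of $B$. If alternative 2 is used, then some initial segment of $B$ has no extension in $S_e^G$. So $B$ is $1$-generic relative to $G$.
\end{proof}

The question in~\cite{patey} of whether $\rrt^m_2$ has a universal instance for $m \geq 3$ is not settled by these methods.

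\begin{thebibliography}{99}

\bibitem{cghj}
P.~Cholak, M.~Giusto, J.~Hirst and C.~Jockusch, Free sets and reverse mathematics, in \emph{Reverse Mathematics 2001}, Lect. Notes Log. 21 (2005), 104--119.

\bibitem{cjs}
P.~Cholak, C.~Jockusch and T.~Slaman, On the strength of Ramsey's theorem for pairs, \emph{J. Symb. Log.} 66 (2001), 1--55.

\bibitem{dh}
R.~Downey and D.~Hirschfeldt, \emph{Algorithmic Randomness and Complexity}, Springer, 2010.

\bibitem{hs}
D.~Hirschfeldt and R.~Shore, Combinatorial principles weaker than Ramsey's theorem for pairs, \emph{J. Symb. Log.} 72 (2007), 171--206.

\bibitem{uniform}
C.~Jockusch, Degrees in which the recursive sets are uniformly recursive, \emph{Canad. J. Math.} 24 (1972), 1092--1099.

\bibitem{jockusch72}
C.~Jockusch, Ramsey's theorem and recursion theory, \emph{J. Symb. Log.} 37 (1972), 268--280.

\bibitem{jockusch89}
C.~Jockusch, Degrees of functions with no fixed points, in \emph{Logic, Methodology and Philosophy of Science VIII}, North-Holland, 1989, 191--201.

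\bibitem{js}
C.~Jockusch and F.~Stephan, A cohesive set which is not high, \emph{Math. Log. Quart.} 39 (1993), 515--530.

\bibitem{separable}
Q.~Le Hou\'erou and L.~Patey, Ramsey-like theorems for separable permutations, arXiv:2507.07606.

\bibitem{liupatey}
L.~Liu and L.~Patey, The reverse mathematics of the thin set and Erd\H{o}s--Moser theorems, \emph{J. Symb. Log.} 87 (2022).

\bibitem{mileti}
J.~Mileti, \emph{Partition Theorems and Computability Theory}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2004.

\bibitem{mimouni}
A.~Mimouni and L.~Patey, Ramsey-like theorems and immunities, arXiv:2508.15597.

\bibitem{pigeons}
B.~Monin and L.~Patey, Pigeons do not jump high, \emph{Adv. Math.} 352 (2019).

\bibitem{partition}
B.~Monin and L.~Patey, Partition genericity and pigeonhole basis theorems, \emph{J. Symb. Log.} 89 (2024).

\bibitem{patey}
L.~Patey, Degrees bounding principles and universal instances in reverse mathematics, \emph{Ann. Pure Appl. Logic} 166 (2015). Numbering as in arXiv:1411.1599.

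\bibitem{open}
L.~Patey, Open questions about Ramsey-type statements in reverse mathematics, \emph{Bull. Symb. Log.} 22 (2016).

\bibitem{ramseylike}
L.~Patey, Ramsey-like theorems and moduli of computation, \emph{J. Symb. Log.} 87 (2022).

\bibitem{wang}
W.~Wang, Cohesive sets and rainbows, \emph{Ann. Pure Appl. Logic} 165 (2014).

\end{thebibliography}

\end{document}
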